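# ON THE DIMENSION OF SETS WITH PRESCRIBED DIRICHLET PRODUCTS

Claude

*Autonomous unpublished manuscript*

**Abstract.** *Let $(q_k,\mathbf p_k)$ be the Euclidean best approximations to $\mathbf v\in\mathbb R^2$. Akhunzhanov and Shatskov proved that for any open intervals $\Delta_k\subset[0,2/\sqrt3]$ the set of $\mathbf v$ with $q_k|q_{k-1}\mathbf v-\mathbf p_{k-1}|^2\in\Delta_k$ for all $k$ is uncountable. We show that its packing dimension is always at least $4/3$. If the lengths $|\Delta_k|$ decrease to zero, then*
$$\dim_P=\frac43,\qquad \dim_H=\frac4{2+b},\qquad b=\limsup_{k\to\infty}\Big(\log\frac1{|\Delta_k|}\Big)^{1/k}.$$
*We prove the corresponding formulas for $m\times n$ matrices whenever $m+n\ge3$.*

For an irrational number $\alpha$ whose convergents have denominators $q_k$, the products $q_k\|q_{k-1}\alpha\|$ cannot be chosen freely. G. Szekeres (1937) found that their upper limit is at least $(5+\sqrt5)/10$. The set of these upper limits, the Dirichlet spectrum, has a discrete part and also contains a segment; see [1] for the results of B. Diviš and V. A. Ivanov. In higher dimensions there is much more freedom, and our aim is to measure it.

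**Definition.** Let $d=m+n\ge3$, and fix norms $|\cdot|$ on $\mathbb R^m$ and $\mathbb R^n$. For a real $m\times n$ matrix $\Theta$ put
$$\psi_\Theta(t)=\min\{|\Theta q-p|:\ p\in\mathbb Z^m,\ q\in\mathbb Z^n,\ 0<|q|\le t\}.$$
We consider only matrices for which $\psi_\Theta$ never vanishes. Let $Q_0$ be the least norm of a nonzero $q\in\mathbb Z^n$, let $Q_1<Q_2<\dots$ be the jumps of $\psi_\Theta$, and let $R_k=\psi_\Theta(Q_k)$. The *Dirichlet products* of $\Theta$ are
$$\beta_k=Q_k^{\,n}R_{k-1}^{\,m},\qquad k\ge1 .$$
For a sequence $\Delta$ of nonempty open intervals put
$$E(\Delta)=\{\Theta:\ \beta_k\in\Delta_k\ \ \forall k\ge1\},\qquad b=\limsup_{k\to\infty}\big(\log(3+|\Delta_k|^{-1})\big)^{1/k}\in[1,\infty].$$

R. Akhunzhanov and D. Shatskov ([1], 2013) treated the Euclidean case with $(m,n)=(2,1)$. They proved that $E(\Delta)$ is uncountable whenever all $\Delta_k\subset[0,2/\sqrt3]$. R. Akhunzhanov and N. Moshchevitin ([2], 2022) made this construction quantitative, and A. Agin ([3], 2023) obtained a version for every norm in the plane.

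More is known when only $\limsup\beta_k$ is prescribed. After the work of J. Schleischitz ([4], 2023) on the maximum norm, A. Agin and B. Weiss ([5], 2024) showed that these upper limits fill a segment for all $d\ge3$ and all norms. Lower bounds for the dimension of the level sets of the upper limit are given in [4] and [6].

The condition $\beta_k\to0$ defines singular matrices. Their Hausdorff and packing dimensions equal $mn-mn/d$. This is due to Y. Cheung ([7], 2011), Y. Cheung and N. Chevallier ([8], 2016), S. Kadyrov, D. Kleinbock, E. Lindenstrauss and G. Margulis ([9], 2017), and T. Das, L. Fishman, D. Simmons and M. Urbański ([10], 2024).

In the setting of [1] we obtain the following.

**Theorem 1.** *Let $(m,n)=(2,1)$, with Euclidean norms. For every $\lambda\in[0,2/\sqrt3]$ the set of vectors with $\beta_k\to\lambda$ has Hausdorff and packing dimension $4/3$. For any open intervals $\Delta_k\subset[0,2/\sqrt3]$,*
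$$\dim_PE(\Delta)\ge\frac43,\qquad \dim_HE(\Delta)\ge\frac4{2+b}.$$
*Both are equalities if $|\Delta_k|$ tends monotonically to zero.*

To state the general result we need an analogue of the number $2/\sqrt3$.

**Definition.** For $z=(x,y)\in\mathbb R^m\times\mathbb R^n$ put $\|z\|=\max(|x|,|y|)$. Call $z$ *horizontal* if $y=0$ and *vertical* if $x=0$. Let $\ell(\Gamma)$ be the least norm of a nonzero vector of a lattice $\Gamma$.

A *frame of level $\lambda$* is a unimodular lattice $\Gamma$ together with a horizontal $\mathbf e\in\Gamma$ and a vertical $\mathbf f\in\Gamma$ such that
$$\|\mathbf e\|=\|\mathbf f\|=\ell(\Gamma)=\lambda^{1/d}.$$
It has *margin* $\mu\in(0,1]$ if $\|z\|\ge(1+\mu)\ell(\Gamma)$ for all $z\in\Gamma$ outside the plane $\mathbb R\mathbf e+\mathbb R\mathbf f$. Let $h$ be the supremum of the levels of frames that have a margin. Finally, put
$$\delta(b)=mn-\frac{mnb}{m+nb},\qquad \delta=\delta(1)=mn-\frac{mn}d,\qquad P=\delta(\infty)=m(n-1).$$

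**Theorem 2.** *For any norms and any sequence $\lambda_k\in[0,h]$, the set of $\Theta$ with $\beta_k-\lambda_k\to0$ has Hausdorff and packing dimension $\delta$.*

**Theorem 3.** *Let $\Delta_k\subset[0,h]$ be arbitrary open intervals.*

*1) For any norms, $\dim_PE(\Delta)\ge\delta$ and $\dim_HE(\Delta)\ge m(n-1)$. If $|\Delta_k|\to0$, then $\dim_PE(\Delta)=\delta$.*

*2) For Euclidean norms, $\dim_HE(\Delta)\ge\delta(b)$. Equality holds if $|\Delta_k|$ tends monotonically to zero.*

**Remark.** We shall see that $h=1$ for maximum norms. For Euclidean norms and $n=1$ we have $h=\gamma_m^{m/2}$, where $\gamma_m$ is Hermite's constant. As $\gamma_2=2/\sqrt3$, Theorem 1 is contained in Theorems 2 and 3.

**Remark.** At the end of the paper we show that for strictly convex norms the segment $[0,h]$ in Theorem 3 cannot be enlarged. We do not prove this for all norms. We also show that the equality in 2) fails for the maximum norm.

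**Remark.** Projecting the lattice along a best approximation is an idea from [7], [8]. Our trajectories make one excursion to the cusp per best approximation, much like the standard templates of [10]. The outside tools are exponential mixing and the covering theorem of [9]. For $m=n=1$ the expression $\delta(b)$ becomes $1/(1+b)$, which is familiar from Łuczak's theorem [11] on rapidly growing partial quotients.

**Notation.** Matrices carry operator norms. Put
$$g_t(x,y)=(e^{nt/d}x,e^{-mt/d}y),\qquad u_\Theta(x,y)=(x+\Theta y,y),\qquad \Lambda_t(\Theta)=g_tu_\Theta\mathbb Z^d .$$
Then $g_tu_\Theta=u_{e^t\Theta}g_t$. Fix $c_0\ge1$ with $\ell\le c_0$ on all unimodular lattices. Unless stated otherwise, constants depend only on $m$, $n$ and the norms.

**Proof of Theorem 3: lower bounds.** We begin with three lemmas.

**Lemma 1.** *We have $h>0$. There are a unit vector $x^*\in\mathbb R^m$ and a non-increasing function $\mu:(0,h)\to(0,1]$ with the following property. Each $\lambda\in(0,h)$ is the level of a frame with margin $\mu(\lambda)$ in which $\mathbf e/\|\mathbf e\|$ is within $1/10$ of $(x^*,0)$.*

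*If both norms are strictly convex, then $h$ is the largest level of any frame, and one can take $\mu(\lambda)=c(h-\lambda)$.*

**Proof.** In a frame, the lattice points of the plane $\mathbb R\mathbf e+\mathbb R\mathbf f$ are exactly $\mathbb Z\mathbf e+\mathbb Z\mathbf f$, as one sees by reducing modulo $\mathbf e,\mathbf f$. Supporting functionals at $\mathbf e$ and $\mathbf f$ give a projection $\Pi(x,y)=(\Pi_1x,\Pi_2y)$ of norm one onto this plane.

For $\kappa>0$ the map $A=(1+\kappa)I-\kappa\Pi$ fixes $\mathbf e,\mathbf f$ and has determinant $(1+\kappa)^{d-2}$. It satisfies
$$\|Az\|\ge\max\big(|x|+\kappa(|x|-|\Pi_1x|),\ |y|+\kappa(|y|-|\Pi_2y|)\big)\ge\|z\|.\tag{1}$$
After rescaling, $A$ turns a frame of level $\lambda$ into one of level $\lambda(1+\kappa)^{2-d}$. Any margin and the direction of $\mathbf e$ are retained.

Also $\|Az\|\ge\frac12(1+\kappa)\|z-\Pi z\|$. Take any lattice with a basis containing a horizontal and a vertical vector of equal norm. For large $\kappa$, the same operation turns it into a frame with a margin. Thus $h>0$. Now choose frames with margins whose levels tend to $h$ and whose directions of $\mathbf e$ converge. Applying the maps $A$ to them proves the first assertion.

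Let the norms be strictly convex. A frame of largest level $h'$ exists by Mahler's criterion. Rescale it so that $\ell=1$, and let $z=(x,y)$ be a lattice point of norm $1$ outside the plane. We claim that
$$|x|=1>|\Pi_1x|\quad\text{or}\quad |y|=1>|\Pi_2y|.$$
Suppose, say, that $|x|=|\Pi_1x|=1$. Strict convexity gives $(x,0)=\pm\mathbf e$. So $(0,y)$ is a lattice point outside the plane, whence $|y|=1>|\Pi_2y|$. This proves the claim.

There are finitely many such $z$, and the other lattice points outside the plane have norm at least $1+c$. By (1), the frame of level $\lambda=h'(1+\kappa)^{2-d}$ has margin $c\min(\kappa,1)\gg h'-\lambda$. In particular $h=h'$. ∎

**Remark.** For maximum norms, apply $A$ to $\mathbb Z^d$ with small $\kappa$ and the coordinate projection $\Pi$. With Minkowski's theorem this gives $h=1$.

Now let $n=1$ and let the norms be Euclidean. Rescale a frame of level $\lambda$ to $\ell=1$ and project it along $\mathbf f$. Every lattice point can be reduced modulo $\mathbf f$ to $|y|\le1/2$, so the projection has minimum $1$ and covolume $1/\lambda$. Conversely, the product of such a lattice with $\mathbb Z$ is a rescaled frame. Hence $h=\gamma_m^{m/2}$.

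**Lemma 2.** *Let $a_T$ be a nontrivial one-parameter group of positive diagonal matrices in $SL_{d-1}(\mathbb R)$. Let $U$ be its expanding horospherical subgroup, with a fixed smooth chart centred at $I$. There is $C$ with the following property.*

*Let $0<\varepsilon\le1/2$, and let $L,L'$ be unimodular lattices with minimum at least $\varepsilon$. Let $\Omega\subset U$ be a coordinate box centred at $I$ with sides in $[r,\varepsilon^C]$, and let $T\ge C\log(1/r)$. Then a proportion at least $\varepsilon^C$ of all $\nu\in\Omega$ satisfy*
$$a_T\nu L=HL'\quad\text{for some }H\in SL_{d-1}(\mathbb R)\text{ with }\|H-I\|\le\varepsilon.$$

**Proof.** This is the thickening argument of Kleinbock and Margulis. We use two facts about the space of unimodular lattices. First, there are $\gamma>0$ and a Sobolev norm $\mathcal S$ such that
$$\Big|\int\varphi_1\cdot(\varphi_2\circ a_T)-\int\varphi_1\int\varphi_2\Big|\ll e^{-\gamma T}\mathcal S(\varphi_1)\mathcal S(\varphi_2)$$
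for smooth compactly supported $\varphi_1,\varphi_2$ [12, §2.4]. Second, the injectivity radius at $L$ and at $L'$ is $\gg\varepsilon^{d-1}$ [13, Proposition 3.5].

Let $\varepsilon'$ be a sufficiently high fixed power of $\varepsilon$. Let $W$ be the $\varepsilon'$-ball in the parabolic subgroup not expanded by $a_T$. Take bump functions $0\le\varphi_1,\varphi_2\le1$, supported in $W\Omega L$ and in the $\varepsilon'$-ball around $L'$ respectively. They can be chosen with
$$\int\varphi_1\ge\varepsilon^{O(1)}\operatorname{vol}\Omega,\qquad \int\varphi_2\ge\varepsilon^{O(1)},\qquad \mathcal S(\varphi_j)\le r^{-O(1)}.$$
For large $C$, mixing gives $\int\varphi_1\cdot(\varphi_2\circ a_T)\ge\varepsilon^{O(1)}\operatorname{vol}\Omega$.

Since $a_TWa_{-T}$ has diameter $O(\varepsilon')$, a point of $W\nu L$ contributes to this integral only if $\nu$ has the required property. So the integral is at most a constant times the volume of the set of such $\nu$. ∎

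The next lemma turns a vertical vector of one lattice into a horizontal vector of almost any other, in nearly the largest possible number of ways.

**Lemma 3.** *There is $C\ge d$ with the following property. Let $0<\varepsilon\le1/2$, and let $\Lambda,\Gamma$ be unimodular lattices with $\ell\ge\varepsilon$. Let $w\in\Lambda$ be vertical and $\mathbf e\in\Gamma$ horizontal, both primitive and of norm at most $1/\varepsilon$. Let $\mathbf f\ne0$ be vertical, let $T\ge C^2\log(1/\varepsilon)$, and put $r=e^{-T/C}$.*

*Then there is an $e^{-T}$-separated set of at least $\varepsilon^Cr^Pe^{\delta T}$ matrices $\Phi$, each satisfying, for some $G$,*
$$|\Phi|\le r,\quad \|G-I\|\le\varepsilon,\quad g_Tu_\Phi\Lambda=G\Gamma,\quad g_Tu_\Phi w=G\mathbf e,\quad G\mathbf f\text{ is vertical}.\tag{2}$$

**Proof.** Write $z=(x_1,x',y',y_n)$ with $x'\in\mathbb R^{m-1}$ and $y'\in\mathbb R^{n-1}$. After orthogonal changes of coordinates in $\mathbb R^m$ and $\mathbb R^n$,
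$$w=(0,0,0,a),\qquad \mathbf e=(a',0,0,0),\qquad a,a'>0.$$
Let $\bar\Lambda$ be the projection of $\Lambda$ along $w$, and $\bar\Gamma$ the projection of $\Gamma$ along $\mathbf e$. Their covolumes are $1/a$ and $1/a'$. Their minima are at least $\varepsilon^{O(1)}$, because two independent vectors of $\Lambda$ or of $\Gamma$ span an area $\gg\varepsilon^2$. We apply Lemma 2 to such lattices after rescaling.

Put $\varepsilon_1=c\varepsilon$ with $c$ small. The exponents $O(1)$ below do not depend on $C$, which is chosen last.

*1) Preparing $\Gamma$.* We claim that there are $G_1\in SL_d(\mathbb R)$, with $G_1\mathbf e=\mathbf e$ and $\|G_1-I\|\le\varepsilon_1$, and a number $1\le S\le\varepsilon^{-O(1)}$ with the following property. Suppose that a lattice $\Lambda'$ contains $\mathbf e$ as a primitive vector and has the same projection $\bar\Gamma_1$ along $\mathbf e$ as $G_1\Gamma$. Then
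$$\Lambda'=u_\Psi ZG_1\Gamma,\qquad|\Psi|\le S,\quad Z\mathbf e=\mathbf e,\quad\|Z-I\|\le\varepsilon_1.\tag{3}$$

Such a $\Lambda'$ is the image of $G_1\Gamma$ under a shear
$$z\mapsto z+(\chi_1(x')+\chi_2(y))\mathbf e.$$
The linear form $\chi=\chi_1+\chi_2$ may be changed by any element of the lattice dual to $\bar\Gamma_1$. It suffices to make $|\chi_1|\,\|\mathbf e\|\ll\varepsilon_1$, with a small implied constant, and $|\chi_2|\le\varepsilon^{-O(1)}$.

If $m=1$, there is no $\chi_1$. We take $G_1=I$, since the dual lattice has covering radius at most $\varepsilon^{-O(1)}$.

If $m\ge2$, apply Lemma 2 to the group $b_t(x',y)=(e^{-nt}x',e^{(m-1)t}y)$, with $t=C'\log(1/\varepsilon)$. It gives $G_1$, acting only on $(x',y)$, such that $b_t\bar\Gamma_1$ is a bounded distortion of a multiple of $\mathbb Z^{d-1}$. Then $\chi\circ b_t^{-1}$ can be reduced to norm at most $\varepsilon^{-O(1)}$, with an exponent independent of $C'$. Thus
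$$|\chi_1|\le e^{-nt}\varepsilon^{-O(1)},\qquad |\chi_2|\le e^{(m-1)t}\varepsilon^{-O(1)}.$$
A large fixed $C'$ proves the claim.

*2) Matching the projections.* Put $\varepsilon_2=\varepsilon_1/S^2$ and $\rho_0=a'/a$. Consider the matrices
$$\Phi=\begin{pmatrix}\alpha&\rho e^{-nT/d}\\ A&\rho e^{-nT/d}\xi\end{pmatrix},\qquad |\rho/\rho_0-1|\le\varepsilon_2,\quad|\xi|\le\varepsilon_2 .$$
Here $\alpha$ is a row of length $n-1$, $\xi$ is a column of length $m-1$, and $A$ has size $(m-1)\times(n-1)$. We have
$$g_Tu_\Phi w=a\rho\,(1,\xi,0,\zeta),\qquad \zeta=e^{-mT/d}/\rho\le\varepsilon_2.$$
The map
$$Kz=\Big(\frac{\rho_0}{\rho}x_1,\ x'-\xi x_1,\ y',\ \frac\rho{\rho_0}(y_n-\zeta x_1)\Big)$$
has determinant $1$, is within $O(\varepsilon_2)$ of $I$, and sends this vector to $\mathbf e$. The last $d-1$ coordinates of $Kg_Tu_\Phi z$ are
$$e^{nT/d}\big(x'-\xi x_1+(A-\xi\alpha)y'\big),\qquad e^{-mT/d}y',\qquad-\rho_0^{-1}e^{(n-m)T/d}(x_1+\alpha y').$$
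So the projection of $Kg_Tu_\Phi\Lambda$ along $\mathbf e$ is $Ja_T\nu\bar\Lambda$. Here $J(x',x_1,y')=(x',y',-x_1/\rho_0)$, and in the coordinates $(x',x_1,y')$
$$a_T=\operatorname{diag}\big(e^{nT/d}I_{m-1},\,e^{(n-m)T/d},\,e^{-mT/d}I_{n-1}\big),\qquad \nu=\begin{pmatrix}I&-\xi&A-\xi\alpha\\0&1&\alpha\\0&0&I\end{pmatrix}.$$

The triple $(\xi,\alpha,A)$ is a chart on the whole expanding horospherical subgroup of $a_T$. Apply Lemma 2 to $\bar\Lambda$ and $J^{-1}\bar\Gamma_1$, which have equal covolume, with a high fixed power of $\varepsilon$ in place of $\varepsilon$. Use a box whose sides are $cr$ in $\alpha,A$ and a fixed power of $\varepsilon$ in $\xi$. For a set of triples of volume at least $\varepsilon^{O(1)}r^P$ we obtain
$$Ja_T\nu\bar\Lambda=H\bar\Gamma_1,\qquad\|H-I\|\le\varepsilon_2 .$$
This condition does not involve $\rho$. The Jacobian of $(\rho,\xi,\alpha,A)\mapsto\Phi$ is $\rho^{m-1}e^{-mnT/d}$. Hence the corresponding matrices $\Phi$ form a set $X$ of volume at least $\varepsilon^{O(1)}r^Pe^{-mnT/d}$. They satisfy $|\Phi|\le r/2$.

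*3) Correcting $\Phi$.* Let $\Phi\in X$, and extend $H$ to $\mathbb R^d$ by $H\mathbf e=\mathbf e$. Apply (3) to $\Lambda'=H^{-1}Kg_Tu_\Phi\Lambda$. The matrix $\Phi-e^{-T}\Psi$ then satisfies the two equalities in (2) with
$$G=(u_{-\Psi}K^{-1}Hu_\Psi)ZG_1,\qquad\|G-I\|\ll S^2\varepsilon_2+\varepsilon_1\ll\varepsilon_1 .$$
Since $\mathbf f$ is vertical, there is $\Psi'$ with $|\Psi'|\ll\varepsilon_1$ such that $u_{\Psi'}G\mathbf f$ is vertical. Then $\Phi+e^{-T}(\Psi'-\Psi)$ satisfies all of (2), with $u_{\Psi'}G$ in place of $G$.

*4) Counting.* Take a maximal $e^{-T}$-separated set of solutions of (2). By step 3, the balls of radius $(S+2)e^{-T}$ around its points cover $X$. Comparing volumes proves the lemma. ∎

We now construct a Cantor set in $E(\Delta)$. Let $\lambda_k^*$ be the midpoint of $\Delta_k$, and let $(\Gamma_k,\mathbf e_k,\mathbf f_k)$ be the frame of this level from Lemma 1. With a small constant $c$, put $\varepsilon_0=c$ and
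$$\varepsilon_k=c\min_{j\le k}\min\big(|\Delta_j|,\mu(\lambda^*_j)\big).$$
With $C$ from Lemma 3, choose any numbers $T_k$ such that
$$T_k\ge C^2\log\frac1{\varepsilon_k},\qquad\sum_{j\le k}\log\frac1{\varepsilon_j}=o(T_k).\tag{4}$$
Put $t_0=0$, $t_k=T_1+\dots+T_k$ and $r_k=e^{-T_k/C}$.

We build a tree. A node of generation $k$ carries a matrix $\Theta_k$, a primitive vector $w_k=(-p_k,q_k)\in\mathbb Z^d$ and a sign $\varsigma_{k+1}=\pm1$. Along each branch the following will hold for $k\ge1$.

1) $|\Theta_k-\Theta_{k-1}|\le2\varepsilon_{k-1}e^{-t_{k-1}}$.

2) $\Lambda_{t_k}(\Theta_k)=G_k\Gamma_k$ with $\|G_k-I\|\le\varepsilon_k$.

3) The map $g_{t_k}u_{\Theta_k}$ sends $w_{k-1}$ to $\varsigma_kG_k\mathbf e_k$ and $w_k$ to $G_k\mathbf f_k$, and the latter vector is vertical.

4) $|q_k-\varsigma_k\varsigma_{k+1}q_{k-1}|\ge|q_k|$.

*Base of the induction.* Take $\Theta_0=0$, $\varsigma_1=1$ and $w_0=(0,q_0)$ with $|q_0|=Q_0$.

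*Inductive step.* Given a node of generation $k-1$, put $\Lambda=\Lambda_{t_{k-1}}(\Theta_{k-1})$, and let $w=(0,y)\in\Lambda$ be the image of $w_{k-1}$. The space $Y=\{\Phi:\Phi y=0\}$ has dimension $P$. Choose a maximal $4r_k$-separated set of matrices $\Phi_0\in Y$ with $|\Phi_0|\le\varepsilon_{k-1}$.

For each $\Phi_0$, apply Lemma 3 to
$$u_{\Phi_0}\Lambda,\quad \varsigma_kw,\quad \Gamma_k,\quad \mathbf e_k,\quad \mathbf f_k,\quad \varepsilon_k,\quad T_k.$$
Its hypotheses hold because $\lambda_j^*\ge|\Delta_j|/2$ and $c$ is small. Keep exactly $\lceil\varepsilon_k^Cr_k^Pe^{\delta T_k}\rceil$ of the resulting matrices $\Phi$, and put
$$\Theta_k=\Theta_{k-1}+e^{-t_{k-1}}(\Phi_0+\Phi).$$
Define $w_k$ by 3). By convexity of the norm, some sign $\varsigma_{k+1}$ satisfies 4). This completes the step.

Each node of generation $k-1$ has at least $\varepsilon_k^{O(1)}e^{\delta T_k}$ children. By induction, the matrices of generation $k$ are $e^{-t_k}$-separated. Each branch converges to a matrix $\Theta$ with $|\Theta-\Theta_k|\le3\varepsilon_ke^{-t_k}$.

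*The limit belongs to $E(\Delta)$.* Put $x_k=\Theta q_k-p_k$. We have $\Lambda_{t_k}(\Theta)=G\Gamma_k$ with $\|G-I\|\le5\varepsilon_k$. The images of $w_{k-1}$ and $w_k$ in this lattice are $\varsigma_kG\mathbf e_k$ and $G\mathbf f_k$. Therefore
$$|q_{k-1}|<|q_k|,\qquad|x_k|<|x_{k-1}|,\qquad|q_k|^n|x_{k-1}|^m=\lambda^*_k+O(\varepsilon_k)\in\Delta_k .$$
It remains to check that no nonzero integer point satisfies
$$|q|<|q_k|,\qquad|\Theta q-p|<|x_{k-1}|.\tag{5}$$

The margin of $\Gamma_k$ excludes all points outside the plane of $w_{k-1},w_k$. The same estimate excludes $iw_{k-1}+jw_k$ when $\max(|i|,|j|)\ge2$. The points $\pm w_{k-1}$ and $\pm w_k$ plainly fail (5). Property 4) excludes $\pm(w_k-\varsigma_k\varsigma_{k+1}w_{k-1})$.

Finally, the unit vectors in the directions of $x_k$ and $\varsigma_k\varsigma_{k+1}x_{k-1}$ are both within $1/5$ of $\varsigma_{k+1}x^*$. So
$$|x_k+\varsigma_k\varsigma_{k+1}x_{k-1}|\ge|x_{k-1}|+\tfrac35|x_k|,$$
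which excludes the last pair. Hence $Q_k=|q_k|$ and $R_k=|x_k|$ for all $k$, and $\Theta\in E(\Delta)$.

*The dimension of the Cantor set.* Let $\mathfrak m$ be the probability measure which divides the mass of each node equally among its children. By (4), a node of generation $k-1$ has mass at most $e^{-\delta t_{k-1}+o(t_{k-1})}$.

Let $\mathcal B$ be a ball of radius $\frac14e^{-t_{k-1}-\tau}$, where $0\le\tau\le T_k$. It meets the limit points of at most one node of generation $k-1$. We estimate the fraction of that node's mass which lies in $\mathcal B$.

If $\tau\le T_k/C$, then $\mathcal B$ involves $O((e^{-\tau}/r_k)^P)$ of the matrices $\Phi_0$, whose total number is $\gg(\varepsilon_{k-1}/r_k)^P$. So the fraction is $O(\varepsilon_{k-1}^{-P}e^{-P\tau})$.

Let $\tau>T_k/C$. By 3), all the matrices $\Phi_0+\Phi$ lie within $O(\varepsilon_k^{-1}e^{-nT_k/d})$ of $Y$. They are also $e^{-T_k}$-separated. Comparing volumes, $\mathcal B$ involves at most
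$$\varepsilon_k^{-O(1)}\exp\big(mnT_k-P\tau-m\max(\tau,nT_k/d)\big)$$
children. In this case $\log(1/\varepsilon_k)=o(\tau)$.

In both cases $\log\mathfrak m(\mathcal B)\le-f_k(\tau)+o(t_{k-1}+\tau)$, where
$$f_k(\tau)=\delta t_{k-1}+P\tau+m\max(0,\tau-nT_k/d).$$
The ratio $f_k(\tau)/(t_{k-1}+\tau)$ equals $\delta$ at $\tau=0$ and at $\tau=T_k$. Its minimum is at $\tau=nT_k/d$ and equals $\delta(t_k/t_{k-1})$. The mass distribution principles [14, Proposition 2.3] now give
$$\dim_PE(\Delta)\ge\delta,\qquad\dim_HE(\Delta)\ge\delta\Big(\limsup_{k\to\infty}\frac{t_k}{t_{k-1}}\Big)\ge P.\tag{6}$$

Let the norms be Euclidean and $b<\infty$. Lemma 1 gives $\mu(\lambda_k^*)\gg|\Delta_k|$, so $\log(1/\varepsilon_k)=O(B_1^k)$ for every $B_1>b$. Thus for any $B>b$, condition (4) holds for $t_k=A(B^k-1)$ with $A$ large. Letting $B\to b$ in (6) gives $\dim_HE(\Delta)\ge\delta(b)$. All the lower bounds are proved.

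**Remark.** The same volume comparison shows that at most a fraction $\varepsilon_k^{-O(1)}e^{-mT_k/d}=o(1)$ of the children of a node have a limit point on a given affine hyperplane. So hyperplanes are $\mathfrak m$-null. The theorems therefore remain true if $1$ and the entries of $\Theta$ are required to be linearly independent over $\mathbb Q$.

**Proof of Theorem 3: upper bounds.** Given $\Theta$, choose integer vectors $w_k=(-p_k,q_k)$ with $|q_k|=Q_k$ and $|\Theta q_k-p_k|=R_k$. The times
$$s_k=\log(Q_k/R_{k-1})$$
increase to infinity. Let $t_*$ be a constant such that for $t\ge t_*$ all nonzero horizontal vectors of $\Lambda_t(\Theta)$ are longer than $c_0$.

**Properties.**

(a) If $t\ge t_*$ and $s_k\le t\le s_{k+1}$, then $w_k$ gives a shortest vector of $\Lambda_t(\Theta)$. This follows by comparing it with the points having $0<|q|<Q_k$, $Q_k\le|q|<Q_{k+1}$ and $|q|\ge Q_{k+1}$. At $t=s_k$ its norm is $\beta_k^{1/d}$.

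(b) The number of $k$ with $s_k\le t$ is $O(t)$ for $t\ge1$. Indeed, $s_k\le t_*$ bounds $Q_k$. If $t\ge t_*$ and $s_k\in[t,t+1]$, then at time $t$ the vector $w_k$ has norm at most $e^2\ell(\Lambda_t(\Theta))$. A lattice has $O(1)$ such vectors.

**Lemma 4** ([9]). *For every $\eta>0$ there is $\kappa>0$ with the following property. If $\Lambda$ is unimodular, $\ell(\Lambda)\ge\theta>0$ and $T\ge0$, then the set*
$$\{\Phi:\ |\Phi|\le2,\ \ \ell(g_tu_\Phi\Lambda)\le\kappa\ \text{ for }0\le t\le T\}$$
*can be covered by $C(\eta,\theta)e^{(\delta+\eta)T}$ balls of radius $e^{-T}$.*

This is Theorem 1.5 of [9], with the time step taken large and the proportion of time outside the compact set taken close to $1$. The constant is bounded on compact sets by the remark following that theorem.

Let $(\lambda_k)$ be any real sequence, and put
$$F=\{\Theta:\ \beta_k-\lambda_k\to0\}.$$
If $|\Delta_k|\to0$, then $E(\Delta)$ lies in such a set. Trajectories of points of $F$ may return to a compact set infinitely often, so Lemma 4 alone does not bound $\dim F$.

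Fix $\eta>0$, take $\kappa$ from Lemma 4, and put $\theta=\kappa/6$. Fix a positive integer $D$ with $c_0e^{-D/d}<\theta$. Integers $M_1\le M_2$, depending on $\eta$, will be chosen below. Let $F_i$ consist of those $\Theta\in F$ for which
$$|\Theta|\le i,\qquad\max(s_1,t_*)\le i-D,\qquad|\beta_k-\lambda_k|\le e^{-mM_2}\ \text{ whenever }s_k\ge i .$$
Then $F=\bigcup_{i\in\mathbb N}F_i$.

For $\Theta\in F_i$, call an integer $\tau\ge i$ a *return* if $\ell(\Lambda_\tau(\Theta))\ge\theta$. Every return is within $D$ of some $s_k$. Otherwise one vector would be shortest throughout $[\tau-D,\tau+D]$, and at one endpoint its norm would be at least $\theta e^{D/d}>c_0$.

**Lemma 5.** *For suitable $M_1,M_2$, the set of $\Theta\in F_i$ for which $\tau$ is a return can be covered by $O_{i,\eta}(e^{(\delta+3\eta)\tau})$ balls of radius $e^{-\tau}$.*

**Proof.** Say that a set has *cost* at most $A$ on $[\sigma,\sigma']$ if its part in any ball of radius $e^{-\sigma}$ can be covered by $Ae^{(\delta+\eta)(\sigma'-\sigma)}$ balls of radius $e^{-\sigma'}$. Costs on adjacent segments multiply. On a segment of bounded length, every set has bounded cost.

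To estimate a cost, we fix a point $\Theta_0$ of the part in question and write $\Theta=\Theta_0+e^{-\sigma}\Phi$. Then $|\Phi|\le2$ and $\Lambda_{\sigma+t}(\Theta)=g_tu_\Phi\Lambda_\sigma(\Theta_0)$.

Call a return $\sigma$ *thick* if the vectors $w_{k-1}$ with $s_k\in[\sigma,\sigma+M_1+D]$ span $\mathbb R^d$, and *thin* otherwise. We bound the costs on $[\sigma,\sigma']$ of three kinds of subsets of $F_i$. The constant $C_1$ below is independent of $M_1$ and $M_2$.

*1) The time $\sigma$ is a return, and $(\sigma,\sigma')$ contains no return. The cost is at most $C_1$.*

If $\sigma'-\sigma\ge2$, then $\ell\le e\theta$ throughout $[\sigma,\sigma']$, and Lemma 4 applies. The same argument works for $\sigma=i$, return or not, with a constant depending on $i$.

*2) The return $\sigma$ is thin, and $\sigma'\le\sigma+M_1$ is a return. The cost is at most $C_1$.*

Fix an integer $N_0$ with $c_0N_0^{-1/d}\le\kappa$. Some $s_k$ lies within $D$ of $\sigma'$. Hence, by (a), a single proper rational subspace contains a shortest vector at every time in $[\sigma,\sigma'-D]$. Its integer points lie in a sublattice $\Gamma\subset\mathbb Z^d$ of index $N_0$, and there are finitely many such sublattices.

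Fix $\Gamma$. The lattice $N_0^{-1/d}g_tu_\Theta\Gamma$ is unimodular. Its minimum is at least $N_0^{-1/d}\theta$ at $t=\sigma$, and at most $\kappa$ on $[\sigma,\sigma'-D]$. So Lemma 4 applies to it. The remaining segment has length at most $D$.

*3) The return $\sigma$ is thick, the index $j=\min\{k:s_k\ge\sigma\}$ is given, and $\sigma'\le\sigma+M_2$. The cost is at most a constant $C_2$, which depends on $M_1$ but not on $M_2$.*

In this step constants may depend on $M_1$. Let $j'$ be the last index with $s_{j'}\le\sigma+M_1+D$. By (a), the vectors
$$(x_k,y_k)=g_\sigma u_{\Theta_0}w_k(\Theta),\qquad j-1\le k\le j',$$
are distinct vectors of $\Lambda_\sigma(\Theta_0)$ of bounded norm. So there are $O(1)$ possibilities for this sequence, and we fix one.

Among its terms with $k<j'$ there are $d$ independent ones, and their determinant is at least $1$ in absolute value. By Laplace expansion, there is a set $\mathcal I$ of $n$ such indices with $|\det(y_k)_{k\in\mathcal I}|\gg1$. For $k\in\mathcal I$ we have $|y_{k+1}|\ge|y_k|\gg1$ and
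$$\big|\,|y_{k+1}|^n|x_k+\Phi y_k|^m-\lambda_{k+1}\big|\le e^{-mM_2}.$$
Thus $x_k+\Phi y_k$ lies within $O(e^{-M_2})$ of a fixed sphere of the norm, of bounded radius.

The affine map $\Phi\mapsto(x_k+\Phi y_k)_{k\in\mathcal I}$ is bi-Lipschitz with bounded constants. Therefore, for $e^{-M_2}\le r\le1$, these $\Phi$ are covered by $O(r^{-n(m-1)})$ balls of radius $r$. Since $n(m-1)<\delta$, the claim follows.

Now let $\tau$ be a return of $\Theta$. Let $\sigma_1$ be the first return. Given $\sigma_l$, put $M=M_1$ if it is thin and $M=M_2$ if it is thick. Let $\sigma_l'$ be the last return in $[\sigma_l,\min(\sigma_l+M,\tau)]$. Stop if $\sigma_l'=\tau$. Otherwise let $\sigma_{l+1}$ be the next return, so that $\sigma_{l+1}>\sigma_l+M$.

This gives $p\le\tau/M_1+1$ blocks, of which at most $\tau/M_2+1$ are thick. Record their endpoints, their types and their indices $j$. By (b), the number of possible records is at most
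$$\sum_{p\le\tau/M_1+1}2^p\binom{O(\tau)+p}{p}^{3},$$
which is $O(e^{\eta\tau})$ if $M_1$ is large.

For each record, 1)–3) bound the total cost on $[i,\tau]$ by
$$O_i\big(C_1^{2\tau/M_1+2}C_2^{\tau/M_2+1}\big).$$
This is $O_{i,\eta}(e^{\eta\tau})$ if first $M_1$ and then $M_2$ are chosen large. ∎

*The packing dimension.* Given an integer $T\ge i$, split $F_i$ according to the last return $\tau\le T$, taking $\tau=i$ if there is none. Lemma 5 and estimate 1) of its proof cover $F_i$ by $O_{i,\eta}(Te^{(\delta+3\eta)T})$ balls of radius $e^{-T}$. So $F_i$ has upper box dimension at most $\delta+3\eta$. As $\eta$ is arbitrary,
$$\dim_PF\le\delta.\tag{7}$$
This finishes part 1) of Theorem 3, and part 2) when $b=1$. For $b>1$ we need two more lemmas.

**Lemma 6.** *For $B>1$, the set of $\Theta\in F$ with $\limsup s_{k+1}/s_k>B$ has Hausdorff dimension at most $\delta(B)$.*

**Proof.** For an integer $t$, let $X_t$ be the set of $\Theta\in F_i$ such that $[t,Bt]\subset[s_k,s_{k+1}]$ for some $k$. A point of $F_i$ satisfying the hypothesis lies in infinitely many $X_t$. Let $t$ be large, and put $r=e^{-(m+nB)t/d}$.

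Let $\Theta\in X_t$ and $|\Theta'-\Theta|\le r$. By (a), $Q_k\le c_0e^{mt/d}$ and $R_k\le c_0e^{-nBt/d}$. Hence $|\Theta'q_k-p_k|\le2c_0e^{-nBt/d}$, and therefore
$$\ell(\Lambda_s(\Theta'))\le2\theta\qquad\text{for }t+D\le s\le Bt-D .$$
For $s\le t+D$, the minima of $\Lambda_s(\Theta)$ and $\Lambda_s(\Theta')$ differ by a factor of at most $2$.

Let $\tau$ be the last return of $\Theta$ up to time $t+D$, or $i$ if there is none. Then $\ell(\Lambda_\tau(\Theta'))\gg_{i,\eta}1$, and $\ell(\Lambda_s(\Theta'))\le2e\theta\le\kappa$ on $[\tau,Bt-D]$. Apply Lemma 5 up to time $\tau$ and Lemma 4 afterwards, and sum over $\tau$. The whole $r$-neighbourhood of $X_t$ is thus covered by $O_{i,\eta}(te^{(\delta+3\eta)Bt})$ balls of radius $e^{-Bt}$.

Comparing volumes, $X_t$ is covered by
$$O_{i,\eta}\big(t\,r^{-mn}e^{-(mn/d-3\eta)Bt}\big)$$
balls of radius $2r$. Summing over $t$ gives
$$\dim_H\limsup_t X_t\le mn-\frac{(mn-3\eta d)B}{m+nB}.$$
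Take the union over $i$, and let $\eta\to0$. ∎

**Lemma 7.** *Let the norms be Euclidean, let $|\Delta_k|$ be non-increasing, and let $1<B<b$. The set of $\Theta\in E(\Delta)$ with $\limsup s_{k+1}/s_k\le B$ has Hausdorff dimension at most $P=m(n-1)$.*

**Proof.** We show that $\Theta$ satisfies $m$ independent equations, taken from a short list, with very high precision. Restrict $\Theta$ to a bounded set, and fix a large power of two $N\ge12dB$. Constants may depend on that set and on $B$, but not on $N$.

Put $x_k=\Theta q_k-p_k$. For large $k$, property (a) and the hypothesis give
$$\|w_k\|\le e^{s_k},\qquad|x_k|\le e^{-s_k/(2d)},\qquad s_{k+1}\le2Bs_k .$$
Since $B<b$, there are arbitrarily large $k_0$ with $|\Delta_{k_0}|\le\exp(-mN^{m+1}\lceil s_{k_0}\rceil)$. Fix one.

Let $\rho(S)$ be the largest number $\rho\ge0$ of indices $k_1,\dots,k_\rho\ge k_0$ such that
$$s_{k_j}\le S\ \text{ for all }j,\qquad |x_{k_1}\wedge\dots\wedge x_{k_\rho}|\ge e^{-S}.$$
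This function is non-decreasing, with values in $\{0,\dots,m\}$. So $\rho(S)=\rho(NS)=\rho$ for some $S=N^j\lceil s_{k_0}\rceil$ with $0\le j\le m$. Choose indices $k_1,\dots,k_\rho$ for this $S$, and put $X=x_{k_1}\wedge\dots\wedge x_{k_\rho}$.

If $\rho<m$, also choose $l$ with $6dS\le s_l\le12dBS$. By the maximality of $\rho(NS)$,
$$|x_l\wedge X|<e^{-NS}.\tag{8}$$

For a given integer $S$, there are $e^{O(S)}$ possibilities for the data $\rho,\ k_j,\ w_{k_j},\ w_{k_j+1},\ w_l$. Let $Z$ be the set of matrices with given data. Take $\Theta$ and $\Theta+\Phi$ in $Z$ with $|\Phi|\le1$, and put $\omega=e^{-NS}+|\Phi|^2$.

By monotonicity, $|\Delta_{k_j+1}|\le e^{-mNS}$. So the data determine $|x_{k_j}|$ up to $O(e^{-NS})$. Expanding $|x_{k_j}+\Phi q_{k_j}|^2$ gives
$$|\langle x_{k_j},\Phi q_{k_j}\rangle|\le e^{O(S)}\omega,\qquad1\le j\le\rho.\tag{9}$$

If $\rho<m$, write $x_l=\sum a_jx_{k_j}+x^\perp$, with $x^\perp$ orthogonal to all $x_{k_j}$. Then $|x^\perp|\le e^{S-NS}$ and $|a_j|\le|x_l|/|X|\le e^{-2S}$. Hence the vector $y=q_l-\sum a_jq_{k_j}$ satisfies $|y|\ge1/2$.

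When $\Theta$ is replaced by $\Theta+\Phi$, the term of $x_l\wedge X$ that is linear in $\Phi$ equals $\Phi y\wedge X+O(e^{2S-NS})$. The higher terms have norm at most $e^{O(S)}|\Phi|^2$. Both matrices satisfy (8), so
$$|\langle v_j,\Phi y\rangle|\le e^{O(S)}\omega,\qquad\rho<j\le m,\tag{10}$$
where the $v_j$ form an orthonormal basis of the orthogonal complement of $x_{k_1},\dots,x_{k_\rho}$.

The $m$ linear forms in (9) and (10) define a map from matrices to $\mathbb R^m$. It has a right inverse of norm $e^{O(S)}$. Indeed, the basis $(v_j^*)$ dual to $x_{k_1},\dots,x_{k_\rho},v_{\rho+1},\dots,v_m$ has norms at most $e^S$. The matrices
$$v_j^*q_{k_j}^{\top}/|q_{k_j}|^2\quad(j\le\rho),\qquad v_j^*y^\top/|y|^2\quad(j>\rho)$$
are sent to the standard basis of $\mathbb R^m$.

So $\Phi$ lies within $e^{O(S)}\omega$ of the kernel of this map, which has dimension $P$. Consequently, for $e^{-NS/2}\le r\le e^{-S}$, the part of $Z$ in a ball of radius $r$ is covered by $e^{O(S)}r^{-P}$ balls of radius $r^2$.

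Start with $e^{O(S)}$ balls of radius $e^{-S}$, and apply this $\log_2N$ times. All the sets $Z$ belonging to $S$ are then covered by $e^{PNS+O(S\log N)}$ balls of radius $e^{-NS}$. Each matrix under consideration is covered for infinitely many $S$. So the dimension is at most $P+O(\log N/N)$, and we let $N\to\infty$. ∎

Lemmas 6 and 7 give $\dim_HE(\Delta)\le\max(\delta(B),P)=\delta(B)$ for all $1<B<b$. Letting $B\to b$ completes the proof of Theorem 3. ∎

**Proof of Theorem 2.** The upper bound is (7). For the lower bound, choose lengths $l_k\le h$ tending to zero so slowly that $l_k\gg1/k$ and $\mu(h-l_k/2)\gg1/k$. Let $\Delta_k\subset[0,h]$ be an open interval of length $l_k$ whose closure contains $\lambda_k$. Then $\beta_k-\lambda_k\to0$ on $E(\Delta)$.

We have $\varepsilon_k\gg1/k$, so (4) holds for $T_k=Ak^2$ with $A$ large. Since $t_k/t_{k-1}\to1$, inequality (6) gives $\dim_HE(\Delta)\ge\delta$. ∎

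We finish with the two sharpness statements announced above.

**Remark (the segment is optimal).** Let the norms be strictly convex, and let $h'>h$. Take $\Delta_k=(0,h/k)$ for odd $k$ and $\Delta_k=((h+h')/2,h')$ for even $k$. Suppose that $\Theta\in E(\Delta)$. Along even $k$,
$$(Q_{k-1}/Q_k)^n\le\beta_{k-1}/\beta_k\to0,\qquad(R_k/R_{k-1})^m\le\beta_{k+1}/\beta_k\to0 .$$
By (a), $w_{k-1}$ and $w_k$ give shortest vectors of $\Lambda_{s_k}(\Theta)$, of norm $\beta_k^{1/d}$. By the displayed bounds, they are asymptotically horizontal and vertical respectively. Mahler's criterion yields a limiting frame of level greater than $h$, contrary to Lemma 1. So $E(\Delta)$ is empty.

**Remark (the Hausdorff formula depends on the norm).** Let $(m,n)=(2,1)$, with the maximum norm. Put $q_0=1$ and $q_k=2^{10^{k+1}}$ for $k\ge1$, and fix primes $a_k\in[q_k^{1/4},2q_k^{1/4}]$. Consider all vectors
$$\mathbf v=\sum_{k\ge1}(-1)^k\frac{(a_k,c_k)}{q_k},\qquad c_k\in\mathbb Z,\quad0<c_k<a_k/2,\quad c_k\equiv k\pmod 2 .$$
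Let $\mathbf p_k/q_k$ be the partial sums, and put $w_k=(-\mathbf p_k,q_k)$. The norm $R_k$ of $q_k\mathbf v-\mathbf p_k$ is attained at the first coordinate. That coordinate alternates in sign and does not depend on the $c_j$.

Since $6q_kR_{k-1}^2<1$, a determinant estimate puts every integer solution of (5) in the plane of $w_{k-1},w_k$. The $2\times2$ minors of this pair are $\pm q_{k-1}a_k$, $\pm q_{k-1}c_k$, and a third number which is odd for $k\ge2$. They are coprime, so the solution has the form $iw_{k-1}+jw_k$ with $i,j\in\mathbb Z$.

If $ij\ge0$ and $j\ne0$, the first inequality in (5) fails. If $ij\le0$ and $i\ne0$, the second fails. So the $w_k$ are the best approximations, and all these vectors have the same sequence $\beta_k\in(0,1)$.

Give the choices of each $c_k$ equal weight. A set of diameter $r\in[1/q_{k+1},1/q_k)$ then has mass $O(q_k^{-1/4})=O(r^{1/40})$. Hence for any intervals $\Delta_k$ containing these numbers $\beta_k$, however short, we have $\dim_HE(\Delta)\ge1/40$, whereas $\delta(\infty)=0$.
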